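\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\spn}{\mathsf{span}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\restr}{\!\upharpoonright\!}
\newcommand{\reach}{\rightsquigarrow}

\title[A short proof of finite matchability]{A short proof of finite matchability for finitary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

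\begin{document}

\begin{abstract}
Jo\'o proved that if two finitary matroids $M$ and $N$ satisfy the Hall-type condition of Aharoni and Ziv, then each finite set of edges lies in the $N$-span of some $M$-independent set. We give a short proof of this theorem from Zorn's lemma and the basic properties of matroids. It uses neither augmenting paths nor the finite matroid intersection theorem.
\end{abstract}
\maketitle

\section{Introduction}

By Hall's theorem \cite{Hall}, the only obstruction to matching the side $T$ of a finite bipartite graph is a subset of $T$ that outnumbers its neighbourhood. In infinite graphs there are obstructions that cardinalities do not detect. Aharoni showed that they can be detected by matchings: if $T$ cannot be matched, then some $X\subseteq T$ cannot be matched although its neighbourhood can be matched into $X$ (see \cite[Theorem 3.2]{Aharoni}).

A matching that covers $T$ is a special case of a base of one matroid $N$ that is independent in another matroid $M$. For finite matroids, Edmonds' intersection theorem \cite{Edmonds} determines when such a base exists. Aharoni and Ziv proposed a common extension of these results to finitary matroids, that is, to possibly infinite matroids whose circuits are finite. We state it in the form used in \cite{JooFinite}; the notation is explained in Section \ref{sec: prelim}.

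\begin{definition}
Finitary matroids $M$ and $N$ on $E$ satisfy the \emph{matroidal Hall's condition} $\mathsf{Hall}(M,N)$ if the following holds for each $X\subseteq E$: if some base of $M\restr X$ is independent in $N.X$, then some base of $N.X$ is independent in $M\restr X$.
\end{definition}

\begin{conjecture}[{Aharoni and Ziv, \cite[Conjecture 3.3]{AZ}}]\label{conj}
If $\mathsf{Hall}(M,N)$ holds, then $N$ has an $M$-independent base.
\end{conjecture}

This is equivalent to Nash-Williams' Matroid Intersection Conjecture for finitary matroids. Special cases were settled in \cite{AZ, ACF, BC} and the countable case in \cite{JooCountable}, while \cite{JooHindrance} develops tools for uncountable ground sets.\footnote{The preprint \cite{Alam} claims the whole conjecture by means of iterated nonstandard extensions; we have not verified that argument and do not use it. The note \cite{Zypen} claims it for all infinite matroids, but its Lemma 2.1 fails for the matroid consisting of two parallel edges. A counterexample with non-finitary matroids is announced in \cite{OpenAI}.} Without any restriction on the size or the structure of the finitary matroids, Jo\'o obtained the following weakening.

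\begin{theorem}[Jo\'o, \cite{JooFinite}]\label{thm: Joo}
Let $M$ and $N$ be finitary matroids on $E$ for which $\mathsf{Hall}(M,N)$ holds. Then for each finite $F\subseteq E$ there is an $M$-independent set $I$ with $F\subseteq\spn_N(I)$.
\end{theorem}

The proof in \cite{JooFinite} starts with reductions that use negligible sets and the merging of stable sets. It then orders the finite common independent sets by their spans, shows that reachability in Edmonds' auxiliary digraph is invariant on the resulting equivalence classes, and analyses a maximal directed set of these classes.

We give a proof that needs none of this machinery. It rests on two ideas. The first is to take a set $F$ for which the conclusion fails and to contract in $N$ a maximal set subject to the conclusion still failing. Afterwards every remaining edge lies in a finite obstruction of its own. The second is to work with $M$-independent sets that need not be $N$-independent. We may add an edge to such a set if $M$ permits it, and we may remove an edge of an $N$-circuit included in the set. The edges that can never be removed form the \emph{core}. Cores grow by their very definition, so the only limit we have to take is an increasing union.

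Several ingredients are borrowed. Stable sets are due to Jo\'o \cite{JooFinite}. So is the plan of using them to find an $N$-independent base of $M$ in a suitable minor, and of building a stable set from a sequence in which each term takes care of the edges of the previous one. Our two moves are the elementary steps of Edmonds' augmentations and of the exchange argument of Kundu and Lawler \cite{KL}. Considering everything that can be reached by exchanges is familiar from proofs of packing and covering theorems, see \cite{BC} and \cite[Section 2.4]{Diestel}.

Section \ref{sec: prelim} lists the elementary facts that we use, and Section \ref{sec: main} contains the proof. In Subsection \ref{subsec: critical} we reduce the theorem to a statement about critical pairs (Lemma \ref{lem: critical}). Cores are studied in Subsection \ref{subsec: cores}, and Subsection \ref{subsec: stable} uses them to prove that lemma.

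\section{Notation and preliminaries}\label{sec: prelim}

We abbreviate $X\cup\{e\}$ and $X\setminus\{e\}$ to $\boldsymbol{X+e}$ and $\boldsymbol{X-e}$. A \emph{finitary matroid} $M$ on the edge set $E$ is given by a family of \emph{independent} subsets of $E$ such that the finite independent sets obey the usual matroid axioms, and an arbitrary set is independent exactly when all of its finite subsets are. Thus the \emph{circuits} (minimal dependent sets) are finite, the union of a chain of independent sets is independent, and every independent set extends to a \emph{base} (maximal independent set). The closure $\boldsymbol{\spn_M(X)}$ consists of $X$ and those edges $e$ that lie on a circuit included in $X+e$. We say that $X$ \emph{$M$-spans} the elements and the subsets of $\spn_M(X)$.

The restriction of $M$ to $X$ is denoted by $\boldsymbol{M\restr X}$. The contraction $\boldsymbol{M/G}$ is the finitary matroid on $E\setminus G$ in which a set is independent if its union with some (equivalently, every) base of $M\restr G$ is $M$-independent. Its closure is given by $\spn_{M/G}(Y)=\spn_M(G\cup Y)\setminus G$. We write $\boldsymbol{M.X}$ for $M/(E\setminus X)$.

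The following standard facts hold in every finitary matroid. The first comes from the finiteness of circuits and the second from circuit elimination.

\begin{fact}\label{fact: finite}
A finite set that is spanned by $X$ is spanned by a finite subset of $X$.
\end{fact}

\begin{fact}\label{fact: exchange}
If $I$ is independent and $C\subseteq I+x$ is a circuit, then $I+x-u$ is independent for every $u\in C$.
\end{fact}

\begin{fact}\label{fact: replace}
If $J$ and $A$ are independent, $K\subseteq J$ and $A\subseteq\spn(K)$, then $A\cup(J\setminus K)$ is independent.
\end{fact}
\begin{proof}
The set $K$ is a base of the restriction to $\spn(K)$, so $J\setminus K$ is independent after contracting $\spn(K)$. It remains to note that $A$ extends to a base of the same restriction.
\end{proof}

\section{The main result}\label{sec: main}

Throughout this section $M$ and $N$ are finitary matroids on $E$. Call a set $F\subseteq E$ \emph{unmatchable} for $(M,N)$ if no $M$-independent set $N$-spans it. We prove Theorem \ref{thm: Joo} in its contrapositive form.

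\begin{theorem}\label{thm: main}
If there is a finite unmatchable set, then there is an $X\subseteq E$ such that some base of $M\restr X$ is independent in $N.X$, but no base of $N.X$ is independent in $M\restr X$.
\end{theorem}

\subsection{Reduction to critical pairs}\label{subsec: critical}

\begin{definition}\label{def: critical}
The pair $(M,N)$ is \emph{critical} if every $y\in E$ belongs to a finite unmatchable set $Z$ for which $Z-y$ is $M$-independent.
\end{definition}

\begin{lemma}\label{lem: critical}
If $(M,N)$ is critical, then $M$ has an $N$-independent base.
\end{lemma}

\begin{claim}\label{clm: reduction}
Theorem \ref{thm: main} follows from Lemma \ref{lem: critical}.
\end{claim}
\begin{proof}
Let $F$ be finite and unmatchable. Consider the sets $G\subseteq E$ such that
\begin{equation}\label{eq: G}
F\not\subseteq\spn_N(G\cup I)\quad\text{for every $M$-independent set } I.
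\end{equation}
The empty set is one of them, and by Fact \ref{fact: finite} they are closed under unions of chains. Take a maximal such $G$ by Zorn's lemma and let $X:=E\setminus G$, so that $N.X=N/G$.

The pair $(M\restr X,N.X)$ is critical. Indeed, let $y\in X$. By the maximality of $G$, there is an $M$-independent $I$ with $F\subseteq\spn_N((G+y)\cup I)$. We may take $I$ disjoint from $G+y$ and, by Fact \ref{fact: finite}, finite. Let $Z:=I+y\subseteq X$. If an $M$-independent $J\subseteq X$ spanned $Z$ in $N/G$, then $G\cup J$ would $N$-span $G\cup Z$ and hence $F$, contrary to \eqref{eq: G}. So $Z$ is unmatchable for $(M\restr X,N.X)$, while $Z-y=I$ is independent in $M\restr X$.

Lemma \ref{lem: critical} now provides an $N.X$-independent base of $M\restr X$. On the other hand, every base $B$ of $N.X$ satisfies $\spn_N(G\cup B)=E$, and is therefore $M$-dependent by \eqref{eq: G}.
\end{proof}

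\subsection{Moves and cores}\label{subsec: cores}

A \emph{move} turns an $M$-independent set $I$ into another $M$-independent set in one of two ways:
\begin{itemize}
\item it adds an edge $e$ for which $I+e$ is $M$-independent, or
\item it removes an edge that lies on an $N$-circuit included in $I$.
\end{itemize}
We write $\boldsymbol{I\reach J}$ if $I$ is $M$-independent and a finite, possibly empty, sequence of moves turns $I$ into $J$. The \emph{core} of an $M$-independent set $I$ is
\[
\boldsymbol{\core(I)}:=\bigcap\{J:\ I\reach J\}\subseteq I.
\]

\begin{observation}\label{obs: core}
If $I\reach J$ and $K\subseteq\core(I)$, then
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it: grow} $K\subseteq\core(J)$;
\item\label{it: circuit} no $N$-circuit included in $J$ meets $K$;
\item\label{it: span} $\spn_N(I\setminus K)\subseteq\spn_N(J\setminus K)$.
\end{enumerate}
\end{observation}
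\begin{proof}
Part \ref{it: grow} holds because $\reach$ is transitive. If \ref{it: circuit} failed, one more move would remove an edge of $K$. For \ref{it: span}, it suffices by \ref{it: grow} to consider a single move, and an addition causes no difficulty. So let $J=I-e$, where $e$ lies on an $N$-circuit $C\subseteq I$. By \ref{it: circuit}, applied to $I\reach I$, the circuit $C$ avoids $K$. Hence $C-e\subseteq J\setminus K$, and $J\setminus K$ still $N$-spans $e$.
\end{proof}

\begin{lemma}\label{lem: insert}
If $I$ is $M$-independent and $x\in E\setminus\spn_M(\core(I))$, then there is a $J$ with $I\reach J$ and $x\in J$.
\end{lemma}
\begin{proof}
If $I+x$ is $M$-independent, take $J:=I+x$. Otherwise there is an $M$-circuit $C$ with $x\in C\subseteq I+x$. The assumption on $x$ gives $C-x\not\subseteq\core(I)$, so some sequence of moves starting from $I$ removes an edge of $C-x$. Suppose that the first move in this sequence to do so turns $I'$ into $I'-u$. Then $C\subseteq I'+x$, so $J:=I'-u+x$ is $M$-independent by Fact \ref{fact: exchange}. Thus $I\reach I'-u\reach J$.
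\end{proof}

\begin{lemma}\label{lem: cover}
For every $M$-independent $I$ and every finite $Z\subseteq E$, there are sets $J$ and $K$ with $I\reach J$ and $K\subseteq\core(J)$ such that
\[
Z\subseteq\spn_M(K)\cup\spn_N(J\setminus K).
\]
\end{lemma}
\begin{proof}
Call $(J,K)$ a candidate if $I\reach J$ and $K\subseteq\core(J)$; for example, $(I,\emptyset)$ is one. Since $Z$ is finite, we can choose a candidate that maximizes $|Z\cap\spn_M(K)|$ and, subject to this, $|Z\cap\spn_N(J\setminus K)|$.

Suppose that some $x\in Z$ lies in neither span. Then $x\notin\spn_M(\core(J))$, as otherwise $(J,\core(J))$ would be a better candidate. Lemma \ref{lem: insert} gives a $J'$ with $J\reach J'$ and $x\in J'$. By Observation \ref{obs: core}\ref{it: grow} and \ref{it: span}, the pair $(J',K)$ is a candidate with $\spn_N(J\setminus K)\subseteq\spn_N(J'\setminus K)$. Since $x\in J'\setminus K$, it is better than $(J,K)$, a contradiction.
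\end{proof}

\begin{remark}
For finite $E$, the case $Z=E$ already yields Edmonds' intersection theorem. Indeed, if $B$ is a base of $N\restr(J\setminus K)$, then the disjoint union $K\cup B$ is independent in both matroids by Observation \ref{obs: core}\ref{it: circuit}, and $\spn_M(K)\cup\spn_N(B)=E$.
\end{remark}

Criticality is used only through the following consequence.

\begin{corollary}\label{cor: absorb}
If $(M,N)$ is critical, then for every $M$-independent $I$ and every finite $Y\subseteq E$ there is a $J$ with $I\reach J$ and $Y\subseteq\spn_M(\core(J))$.
\end{corollary}
\begin{proof}
Moves never shrink the core, so we can treat the edges of $Y$ one after another and may assume that $Y=\{y\}$. Take $Z$ for $y$ as in Definition \ref{def: critical}, take $J$ and $K$ as in Lemma \ref{lem: cover}, and let $A:=Z\cap\spn_M(K)$. The set $A\cup(J\setminus K)$ spans $Z$ in $N$, so it is $M$-dependent because $Z$ is unmatchable. By Fact \ref{fact: replace}, $A$ itself must be $M$-dependent. As $Z-y$ is $M$-independent, we conclude that $y\in A\subseteq\spn_M(\core(J))$.
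\end{proof}

\subsection{A maximal stable set}\label{subsec: stable}

The next definition is Jo\'o's notion of stability \cite{JooFinite}, expressed in terms of circuits.

\begin{definition}
An $M$-independent set $K$ is \emph{stable} if $K\cup C$ is $M$-dependent for every $N$-circuit $C$ that meets $K$.
\end{definition}

\begin{observation}\label{obs: stable}
A stable set $K$ is $N$-independent, and $K\subseteq\core(I)$ for every $M$-independent $I\supseteq K$.
\end{observation}
\begin{proof}
No $M$-independent superset of $K$ includes an $N$-circuit that meets $K$. In particular $K$ includes no $N$-circuit, and no move from such a superset removes an edge of $K$.
\end{proof}

\begin{observation}\label{obs: maximal}
There is a maximal stable set.
\end{observation}
\begin{proof}
The empty set is stable. The union $K$ of a chain of stable sets is $M$-independent. If an $N$-circuit $C$ meets $K$, then it meets a member $K'$ of the chain, and already $K'\cup C$ is $M$-dependent. So $K$ is stable and Zorn's lemma applies.
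\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: critical}]
Let $K$ be a maximal stable set. It is independent in both matroids, so it suffices to show that it $M$-spans $E$. Suppose that $e\in E\setminus\spn_M(K)$. Starting with the $M$-independent set $I_0:=K+e$, we use Corollary \ref{cor: absorb} to choose $I_0\reach I_1\reach I_2\reach\cdots$ such that
\[
I_n\setminus K\subseteq\spn_M(\core(I_{n+1}))\quad\text{for every } n\in\mathbb{N}.
\]
The corollary is applicable because $I_n$ arises from $K+e$ by finitely many moves, and hence $I_n\setminus K$ is finite. By Observations \ref{obs: stable} and \ref{obs: core}\ref{it: grow}, we have $K\subseteq\core(I_0)\subseteq\core(I_1)\subseteq\cdots$. Therefore
\[
L:=\bigcup_{n\in\mathbb{N}}\core(I_n)
\]
is an $M$-independent superset of $K$ that $M$-spans every $I_n$. In particular it $M$-spans $e$, so $L\neq K$.

By the maximality of $K$, the set $L$ is not stable. Let $C$ be an $N$-circuit that meets $L$ and for which $L\cup C$ is $M$-independent. As $C$ is finite, there is an $n$ with $C\cap L\subseteq\core(I_n)\subseteq I_n$. Since $I_n\subseteq\spn_M(L)$, Fact \ref{fact: replace} allows us to replace $L$ by $I_n$ in $L\cup C$. It shows that
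\[
I_n\cup(C\setminus L)=I_n\cup C
\]
is $M$-independent. Adding the edges of $C\setminus I_n$ one at a time, we obtain $I_n\reach I_n\cup C$. But $C$ meets $\core(I_n)$, which contradicts Observation \ref{obs: core}\ref{it: circuit}.

This proves Lemma \ref{lem: critical}. By Claim \ref{clm: reduction}, Theorems \ref{thm: main} and \ref{thm: Joo} follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aharoni}
R.~Aharoni, \emph{Infinite matching theory}, Discrete Math. \textbf{95} (1991), 5--22.

\bibitem{AZ}
R.~Aharoni and R.~Ziv, \emph{The intersection of two infinite matroids}, J. London Math. Soc. (2) \textbf{58} (1998), 513--525.

\bibitem{ACF}
E.~Aigner-Horev, J.~Carmesin and J.-O.~Fr\"ohlich, \emph{On the intersection of infinite matroids}, Discrete Math. \textbf{341} (2018), 1582--1596.

\bibitem{Alam}
I.~Alam, \emph{Matroid intersection and packing/covering conjectures are true in the class of finitary matroids}, arXiv:2501.04321 (2025).

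\bibitem{BC}
N.~Bowler and J.~Carmesin, \emph{Matroid intersection, base packing and base covering for infinite matroids}, Combinatorica \textbf{35} (2015), 153--180.

\bibitem{Diestel}
R.~Diestel, \emph{Graph Theory}, 5th ed., Graduate Texts in Mathematics 173, Springer, 2017.

\bibitem{Edmonds}
J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

\bibitem{Hall}
P.~Hall, \emph{On representatives of subsets}, J. London Math. Soc. \textbf{10} (1935), 26--30.

\bibitem{JooCountable}
A.~Jo\'o, \emph{Proof of Nash-Williams' Intersection Conjecture for countable matroids}, Adv. Math. \textbf{380} (2021), 107608.

\bibitem{JooFinite}
A.~Jo\'o, \emph{Finite matchability under the matroidal Hall's condition}, arXiv:2305.12803 (2023).

\bibitem{JooHindrance}
A.~Jo\'o, \emph{Hindrance from a wasteful common independent set}, arXiv:2501.04342 (2025).

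\bibitem{KL}
S.~Kundu and E.~L.~Lawler, \emph{A matroid generalization of a theorem of Mendelsohn and Dulmage}, Discrete Math. \textbf{4} (1973), 159--163.

\bibitem{OpenAI}
OpenAI, \emph{A counterexample to the infinite matroid packing/covering conjecture}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Zypen}
D.~van der Zypen, \emph{The matroid intersection conjecture}, arXiv:2607.08802 (2026).

\end{thebibliography}

\end{document}
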